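\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Triangulated Pleated Hyperbolic Paraboloid:\\ Existence and Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Demaine, Demaine, Hart, Price and Tachi that the pleated hyperbolic paraboloid, with its alternating triangulation, folds for every number of rings and every central fold angle. The folded states form a rigid motion without self-intersection, even for an infinite sheet. We show that, among triangulations with two mirror symmetries, an infinite sheet folds only if its triangulation eventually alternates, and we find the asymptotic number of rings at which the constant triangulation fails. We also prove that the folded sheet stays within bounded distance of a true hyperbolic paraboloid.
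\end{abstract}

\section{Introduction}

Crease a square along its diagonals and along concentric squares, alternately mountain and valley, and it springs into a saddle. This model, the pleated hyperbolic paraboloid, has been folded since the 1920s. Demaine, Demaine, Hart, Price and Tachi \cite{DDHPT} proved that ideal paper cannot fold along these creases alone.

They also proposed a repair: remove one diagonal of the central square and add one diagonal to every trapezoid. The corners can then be located ring by ring as intersections of three spheres. For their \emph{alternating asymmetric triangulation} they used interval arithmetic to certify 100 rings at a finite list of central fold angles $\theta$, and they conjectured that it folds for every number of rings and every $\theta$. Their computations showed two further things. Without alternation the construction fails after a number of rings roughly proportional to $1/\theta$. With alternation the result is very close to a hyperbolic paraboloid. Liu, Tachi and Paulino \cite{LTP} later derived that shape in a homogenized model, which presupposes a folded state. Ring-by-ring recurrences for other concentric patterns are studied in \cite{IS}. No general criterion is likely to decide such questions, since rigid foldability is NP-hard \cite{NP}.

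In this paper we prove the conjecture, including the absence of self-intersections, and we prove precise forms of both observations. The existence theorem holds for concentric rhombi of any shape.

To fix the pattern and its labels we use the single-vertex theory of Abel et al.\ \cite{Abel}. They show that a vertex folds rigidly exactly when it contains a \emph{bird's foot}. Their construction rests on slack: once two creases are closer together than they were in the plane, a crease between them can be raised as a tent or lowered as a trough. Our proof has a similar slack as a state variable and follows it across the sheet. Half of the corners of the alternating pattern are bird's feet of degree four, and each of them passes positive slack on to the next ring.

\section{Pleated Sheet Model}

Fix $p,q>0$, and let $R_k$ be the rhombus with corners $\pm A_k$ and $\pm B_k$, where $A_k=(pk,0)$ and $B_k=(0,qk)$. The classical model has $p=q=1$. The \emph{sheet with $n$ rings} is the region bounded by $R_n$, or the whole plane if $n=\infty$. Ring $k$ lies between $R_{k-1}$ and $R_k$.

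The \emph{pleat creases} are the sides of the $R_k$ with $k<n$. The \emph{radial creases} are the segments of the axes between consecutive rhombi. The \emph{central crease} joins $-A_1$ to $A_1$. Each ring $k\ge2$ has four \emph{added creases}. It has \emph{type X} if these join $\pm A_k$ to $\pm B_{k-1}$, and \emph{type Y} if they join $\pm B_k$ to $\pm A_{k-1}$. A \emph{triangulation} is a choice of type for each ring. The \emph{alternating} triangulation is $X,Y,X,Y,\dots$ and the \emph{constant} one is $X,X,X,\dots$. These are the two patterns of \cite{DDHPT}.

A \emph{placement} is a continuous map of the sheet to $\mathbb R^3$ that is an isometry on each face. A \emph{rigid folding} is an injective placement. We use the same letter for a corner and its image. Suppose a crease runs from $U$ to $V$, and the triangles on its left and right have third vertices $L$ and $R$. The crease is a valley if
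\begin{equation}\label{det}
\det(V-U,\;L-U,\;R-U)
\end{equation}
is positive, and a mountain if it is negative.

A placement is \emph{proper}, with angle $\theta\in(0,\pi)$, if
\begin{itemize}
\item the central crease is a valley with fold angle $\theta$;
\item the sides of $R_k$ are mountains for odd $k$ and valleys for even $k$;
\item each radial crease from $R_k$ to $R_{k+1}$ has the same label as $R_k$.
\end{itemize}
No labels are prescribed on the added creases. We remove rigid motions by placing the center at the origin, $A_1$ at $(p,0,0)$, and $B_1$ at $(0,q\cos\frac\theta2,q\sin\frac\theta2)$.

The half-turn $(x,y,z)\mapsto(y,x,-z)$, together with the corresponding reflection of the pattern, exchanges the two axes, $p$ with $q$, and mountains with valleys. We use it to treat only one axis in each proof.

\section{Conditions for a Pleat to Fold Rigidly}

A \emph{tripod} at a vertex is a triple of equally labeled creases that lies in no closed half-plane. Together with a crease of the other label it forms a bird's foot. By \cite{Abel}, a vertex of degree three cannot fold, and a vertex of degree four folds with all its creases only if it is such a bird's foot.

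This explains the conventions above. Ring 2 must have type X, since otherwise $B_1$ has degree three. In the alternating triangulation put
\[
P_k=A_k,\ Q_k=B_k\ \ (k\text{ even}),\qquad P_k=B_k,\ Q_k=A_k\ \ (k\text{ odd}),
\]
so that $P_0$ is the center. The added creases in the first quadrant form the path $P_1P_2P_3\cdots$, and each $Q_k$ has degree four. The only possible tripod at $Q_k$ consists of the two pleat creases and the outer radial crease. So the radial labels are forced by the pleat labels.

Call a placement \emph{symmetric} if it commutes with the reflections $x\mapsto-x$ and $y\mapsto -y$. In a symmetric placement the $A_k$ lie in the plane $y=0$ and the $B_k$ in the plane $x=0$. Let $\rho(A_k)$ be the $x$-coordinate of $A_k$, and $\rho(B_k)$ the $y$-coordinate of $B_k$. If $|V|$ is the distance of a corner $V$ from the center in the unfolded sheet, then $|\rho(V)|\le|V|$. The \emph{slack} of $V$ is
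\[
\eta(V)=\sqrt{|V|^2-\rho(V)^2}.
\]
For an edge $A_iB_j$ let $\Delta$ be the height of $B_j$ minus the height of $A_i$. The edge has its correct length exactly when
\begin{equation}\label{pyth}
\Delta^2=\eta(A_i)^2+\eta(B_j)^2 .
\end{equation}

\subsection{Main theorem}

\begin{theorem}\label{main}
For all $p,q>0$, all $n\le\infty$ and all $\theta\in(0,\pi)$, the alternating triangulation with $n$ rings has exactly one proper rigid folding with angle $\theta$. All of its creases are folded. It depends continuously on $\theta$ and tends to the unfolded sheet as $\theta\to0$.
\end{theorem}

We first reduce the problem to a recurrence in the two mirror planes. We then show that the recurrence never stops, and finally that the resulting surface is embedded.

\begin{lemma}\label{unique}
Any triangulation has at most one proper placement with a given angle, and that placement is symmetric. Its corners are determined by $\theta$ and the radial labels.
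\end{lemma}

\begin{proof}
We follow the order of construction in \cite{DDHPT}. Suppose $R_k$ is placed and ring $k+1$ has type X. The corner $A_{k+1}$ has prescribed distances from $A_k$ and the two corners $\pm B_k$. The label of the crease $A_kA_{k+1}$ says that these four points span a nondegenerate tetrahedron, and it fixes the orientation. This determines $A_{k+1}$, and likewise the opposite corner. Then $B_{k+1}$ is determined in the same way by $B_k$ and the two corners $\pm A_{k+1}$. Type Y is analogous.

Conjugating a proper placement by either reflection gives a proper placement with the same angle. Uniqueness therefore implies symmetry.
\end{proof}

The two positions in the next lemma resemble the tent and trough of \cite{Abel}. In the first quadrant each radial crease lies in one triangle. The third vertex $V$ of that triangle is on the other axis, and we call it the \emph{apex} of the crease. For a corner $W$ joined to $V$ put
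\[
w(W)=\Delta+i\rho(W),\qquad \varphi(W)=\arg w(W),
\]
where $\Delta$ refers to the edge $VW$. Thus $w$ is an isometric coordinate on the mirror plane of $W$, centered at the foot of the perpendicular from $V$.

\begin{lemma}\label{step}
Let $V$ be the apex of $A_jA_{j+1}$. Suppose $V$ and $A_j$ are placed in their mirror planes at the correct distance, with $\rho(V)>0$ and $\eta=\eta(V)>0$. Then $A_{j+1}$ has exactly two possible positions in the plane $y=0$, namely
\begin{equation}\label{rec}
w(A_{j+1})=w(A_j)\,\frac{\eta+i\varepsilon p(j+1)}{\eta+i\varepsilon pj}
=w(A_j)\Bigl(1+\frac{p(pj+i\varepsilon\eta)}{p^2j^2+\eta^2}\Bigr),\qquad\varepsilon=\pm1 .
\end{equation}
The crease is a valley if $\varepsilon=1$ and a mountain if $\varepsilon=-1$. The same holds for $B_jB_{j+1}$, with $q$ in place of $p$ and the labels exchanged.
\end{lemma}

\begin{proof}
The distance conditions are $|w(A_m)|^2=\eta^2+p^2m^2$ for $m=j,j+1$, and $|w(A_{j+1})-w(A_j)|=p$. They say that the triangle $0,\,w(A_j),\,w(A_{j+1})$ is congruent to the triangle $0,\,\eta+ipj,\,\eta+ip(j+1)$. Its two orientations give \eqref{rec}.

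The triangles at the crease have as third vertices $V$ and its mirror image. So \eqref{det} equals $2\rho(V)\operatorname{Im}\bigl(\overline{w(A_j)}\,w(A_{j+1})\bigr)$, which has the sign of $\varepsilon$.
\end{proof}

As long as $\rho$ stays positive, the proper radial labels therefore correspond to
\begin{equation}\label{signs}
\varepsilon=(-1)^j\ \text{ for }A_jA_{j+1},\qquad \varepsilon=-(-1)^j\ \text{ for }B_jB_{j+1}.
\end{equation}
Let $\Delta$ and $\Delta'$ be the real parts of $w$ before and after a step with $j\ge1$. Since $\eta\le|\Delta|$ by \eqref{pyth} and $|\rho(A_j)|\le pj$, formula \eqref{rec} gives
\begin{equation}\label{slow}
|\Delta'-\Delta|\le 2|\Delta|/j .
\end{equation}

In the alternating triangulation both radial creases at $Q_k$ have the same apex $P_k$. By \eqref{signs}, the inner one has $\varepsilon=1$ and the outer one has $\varepsilon=-1$. This is what makes the recurrence tractable.

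\begin{lemma}\label{foot}
The infinite alternating triangulation has a proper placement for each $\theta\in(0,\pi)$. For every $k\ge1$ it satisfies $0<\rho(P_k)<|P_k|$ and, relative to the apex $P_k$,
\begin{gather}
0\le\varphi(P_{k-1})<\varphi(P_{k+1})<\varphi(Q_k)<\pi/2,\label{angles}\\
0<\Delta(P_{k-1})\le\Delta(Q_k)<\Delta(P_{k+1}).\label{depths}
\end{gather}
The weak inequality in \eqref{depths} is strict for $k\ge2$.
\end{lemma}

\begin{proof}
Suppose the edge $P_{k-1}P_k$ has been placed with $\Delta>0$, with $0\le\rho(P_{k-1})\le|P_{k-1}|$, and with $0<\rho(P_k)<|P_k|$. This holds for $k=1$. We may assume that $k$ is odd. Put $\eta=\eta(P_k)>0$ and $\alpha_j=\arctan(pj/\eta)$.

Since $|w(P_{k-1})|=|\eta+ip(k-1)|$, the hypotheses give
\[
\varphi(P_{k-1})=\alpha_{k-1}-\gamma\quad\text{with}\quad 0\le\gamma\le\alpha_{k-1}.
\]
Here $\gamma>0$ if $k\ge2$, because then $\rho(P_{k-1})<|P_{k-1}|$. Place $Q_k$ and $P_{k+1}$ by Lemma~\ref{step}, with $\varepsilon=1$ and $\varepsilon=-1$ respectively. For $k=1$ this puts $Q_1$ at $(p,0,0)$, as required. We obtain
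\[
\varphi(Q_k)=\alpha_k-\gamma,\qquad \varphi(P_{k+1})=2\alpha_k-\alpha_{k+1}-\gamma .
\]
The arctangent is increasing and strictly concave on $[0,\infty)$, so $\alpha_{k-1}<2\alpha_k-\alpha_{k+1}<\alpha_k$. This proves \eqref{angles}.

The difference $w(Q_k)-w(P_{k-1})=ipe^{-i\gamma}$ has real part $p\sin\gamma$. Passing from $Q_k$ to $P_{k+1}$ increases $|w|$ and decreases $\varphi$ within $(0,\pi/2)$. These two facts prove \eqref{depths}. Finally, $0<\varphi(P_{k+1})<\alpha_{k+1}$ gives $0<\rho(P_{k+1})<p(k+1)$, so the induction continues. Reflecting in the two mirror planes places the whole sheet.

The radial labels are correct by Lemma~\ref{step}. For the pleat crease $Q_kP_k$, put $L^2=p^2k^2+\eta^2=|w(Q_k)|^2$. By \eqref{rec},
\begin{equation}\label{both}
w(P_{k\pm1})-w(Q_k)=w(Q_k)\,\frac{p(\pm pk-i\eta)}{L^2}.
\end{equation}
Hence
\[
\det(P_k-Q_k,\;P_{k-1}-Q_k,\;P_{k+1}-Q_k)=-\frac{2p^3k\,\eta\,\rho(P_k)}{L^2}<0 .
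\]
So this crease is a mountain, and $Q_k$ is a bird's foot with a mountain tripod.
\end{proof}

\begin{lemma}\label{embed}
The placement of Lemma~\ref{foot} is injective, and it folds every added crease.
\end{lemma}

\begin{proof}
All corners other than the center have $\rho>0$. So the first quadrant of the sheet maps into $x,y\ge0$, and it meets each mirror plane only along the image of the corresponding half-axis. It is therefore enough to prove injectivity on this quadrant.

The quadrant is the union of the pieces $T_k$, $k\ge1$, where $T_k$ is the cone from $P_k$ over the path $P_{k-1}Q_kP_{k+1}$. By \eqref{depths} this path is simple, so $T_k$ is embedded. Let $h_k$ be the height of $P_k$. Again by \eqref{depths},
\[
\cdots<h_4<h_2<h_0=0<h_1<h_3<\cdots .
\]
Fix a horizontal plane, at height $z$. If it meets the edge $P_{k-1}P_k$, call the intersection point $E_k=(x_k,y_k)$. If $E_k$ exists, then so do all later points $E_l$. If the plane meets $T_k$, then $E_{k+1}$ exists.

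Let $k$ be odd. If $z=h_k$, the section of $T_k$ is the single point $P_k=E_k=E_{k+1}$. Otherwise the segment from $P_k$ to the point $\Delta+i\rho$ of the path meets the plane, if at all, at
\[
x=(h_k-z)\,\frac{\rho}{\Delta},\qquad y=\rho(P_k)\Bigl(1-\frac{h_k-z}{\Delta}\Bigr).
\]
By \eqref{angles} and \eqref{depths}, both $\rho/\Delta$ and $\Delta$ are smallest at the start of the path, and $\Delta$ is largest only at its end. This gives two facts about the section of $T_k$.
\begin{enumerate}
\item[(a)] It lies in $y\le y_{k+1}$, with equality only at $E_{k+1}$.
\item[(b)] If $E_k$ exists, the section lies in $x\ge x_k$, $y\ge y_k$. Moreover $E_{k+1}\ne E_k$ unless $z=h_k$.
\end{enumerate}
For even $k$ the same holds with $x$ and $y$ exchanged. In particular both coordinates of $E_k$ are nondecreasing in $k$.

Now suppose that $T_k$ and $T_l$, with $k<l$, share a point of the plane. By (b) for $T_l$, this point satisfies $x\ge x_l\ge x_{k+1}$ and $y\ge y_l\ge y_{k+1}$. By (a) for $T_k$ it is $E_{k+1}$, and then $E_l=E_{k+1}$. So either $l=k+1$ and the point lies on $P_kP_{k+1}$, or $l=k+2$ and the point is $P_{k+1}$. In both cases the two pieces already share that point in the unfolded sheet. This proves injectivity.

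Finally take $0<z<h_1$ and $k$ odd. The sections of the two triangles at $P_kP_{k+1}$ both leave $E_{k+1}$ with $x$ strictly increasing. For the triangle in $T_k$ this follows from $\varphi(Q_k)>\varphi(P_{k+1})$. For the triangle in $T_{k+1}$ it follows from the strict form of \eqref{depths}. So the crease is not flat. Even $k$ is analogous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{foot} and~\ref{embed} give a proper rigid folding of the infinite sheet with all creases folded, and we restrict it to $n$ rings. It is unique by Lemma~\ref{unique}, and continuous in $\theta$ by \eqref{rec}.

On the central rhombus $\Delta=q\sin\frac\theta2$. By \eqref{slow}, the value of $\Delta$ on any fixed edge tends to $0$ with $\theta$. So the height of each corner tends to $0$, and by \eqref{pyth} so does its slack. Since $\rho>0$, each corner tends to its unfolded position.
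\end{proof}

\subsection{Pleats without alternation}

In this subsection $p=q=1$. Let $N(\theta)$ be the largest number of rings for which the constant triangulation has a proper placement with angle $\theta$. Self-intersections are ignored in this definition.

\begin{theorem}\label{other}
\emph{(i)} If a triangulation of the infinite sheet has a proper rigid folding, then its types alternate from some ring on.

\emph{(ii)} As $\theta\to0$ we have $\theta N(\theta)\to4/\kappa$, where $\kappa>0$ is the constant defined by the recurrence \eqref{linear} below.
\end{theorem}

Consider a placement of any triangulation that is generated by \eqref{rec} with the signs \eqref{signs}. Let $a_k,b_k$ be the values of $\rho$ at $A_k,B_k$, let $u_k,v_k$ be their slacks, and let $H_k$ be the value of $\Delta$ on $A_kB_k$. Thus $H_k^2=u_k^2+v_k^2$. Assuming $H_k\ne0$, put
\[
S_k=\frac{H_k^2}{2k^2}\in(0,1],\qquad r_k=\frac{u_k^2-v_k^2}{H_k^2}\in[-1,1].
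\]
These measure the depth of the fold and the imbalance between the two axes.

\begin{lemma}\label{average}
For $k$ larger than an absolute constant, and with absolute implied constants,
\[
r_k=O(k^{-1/2}),\qquad \log\frac{S_{k+2}}{S_k}=\frac{4(1-S_k)}{k(1+S_k)}+O(k^{-3/2}).
\]
\end{lemma}

\begin{proof}
Consider the four steps from $R_k$ to $R_{k+2}$, and drop the index $k$. By \eqref{rec}, each step multiplies $\Delta$ by $1+t$, where
\[
t=\frac{j}{j^2+\eta^2}-\varepsilon\,\frac{\eta}{\Delta}\cdot\frac{\rho}{j^2+\eta^2}=O(1/k).
\]
By \eqref{pyth}, it adds $\Delta^2(2t+t^2)$ to the squared slack on its own axis.

During these steps, then, $\Delta=H(1+O(1/k))$ and the squared slacks change by $O(H^2/k)$. Hence the slacks divided by $\Delta$ change by $O(k^{-1/2})$. The values of $\rho$ change by at most $2$. The two steps on one axis have opposite $\varepsilon$, so the second terms of their values of $t$ cancel up to $O(k^{-3/2})$. Therefore
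\[
\frac{u_{k+2}^2-u^2}{H^2}=\frac{4k}{k^2+v^2}+O(k^{-3/2}),\qquad
\frac{v_{k+2}^2-v^2}{H^2}=\frac{4k}{k^2+u^2}+O(k^{-3/2}).
\]
Put $\Pi=(1+u^2/k^2)(1+v^2/k^2)=(1+S)^2-S^2r^2$, which lies in $[1,4]$. Adding and subtracting the two equations gives
\[
\frac{H_{k+2}^2}{H^2}=1+\frac{8(1+S)}{k\Pi}+O(k^{-3/2}),\qquad
r_{k+2}=\Bigl(1-\frac{8}{k\Pi}\Bigr)r+O(k^{-3/2}).
\]
So $|r_{k+2}|\le(1-2/k)|r_k|+O(k^{-3/2})$, and induction gives $r_k=O(k^{-1/2})$. Then $\Pi=(1+S)^2+O(1/k)$, and the formula for $S$ follows from the one for $H^2$.
\end{proof}

\begin{lemma}\label{repeat}
If rings $k$ and $k+1$ both have type X, then the determinant \eqref{det} of the crease $A_kB_k$ has the sign of
\[
F_k=k^2H_k(2u_kv_k-a_kb_k)+(-1)^k\,k\,a_kb_k(a_kv_k+b_ku_k).
\]
\end{lemma}

\begin{proof}
The third vertices are $B_{k-1}$ on the left and $A_{k+1}$ on the right. Both radial creases involved have $\varepsilon=(-1)^k$. By \eqref{rec},
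\begin{align*}
B_k-A_k&=(-a,\;b,\;H),\\
(k^2+u^2)(B_k-B_{k-1})&=(0,\;kb+\varepsilon uH,\;kH-\varepsilon ub),\\
(k^2+v^2)(A_{k+1}-A_k)&=(ka+\varepsilon vH,\;0,\;\varepsilon va-kH).
\end{align*}
Using $a^2+b^2+H^2=2k^2$, the determinant of the three right-hand sides expands to $-F_k$. The determinant \eqref{det} has the opposite sign, because $B_{k-1}-A_k=(B_k-A_k)-(B_k-B_{k-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{other}]
(i) The folding is symmetric by Lemma~\ref{unique}. Every $a_k$ and $b_k$ is positive, since otherwise a chain of radial creases would meet its mirror image. Every apex has positive slack, since otherwise the determinant of its radial crease would vanish. So \eqref{rec} and \eqref{signs} hold, and $H_k\ne0$. By \eqref{slow}, the sign of $H_k$ is eventually constant.

Since $S_k\le1$, Lemma~\ref{average} shows that $\sum(1-S_k)/k$ converges. Also $S_{k+1}-S_k=O(1/k)$, by \eqref{slow}. Together these imply $S_k\to1$. Hence $a_k,b_k=o(k)$ and $F_k\sim2k^4H_k$.

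Say that $k$ is a \emph{repeat} if rings $k$ and $k+1$ have the same type. We have shown that $R_k$ has one fixed label at all large repeats of type X. By the half-turn, which preserves $H_k$, it has the opposite label at all large repeats of type Y. The labels of the $R_k$ alternate, so two large repeats have the same type exactly when they have the same parity.

On the other hand, if $k<l$ are consecutive repeats, then rings $k+1,\dots,l$ alternate. So these two repeats have the same type exactly when $l-k$ is odd. Hence there is at most one large repeat.

\medskip
(ii) Generate a placement of the constant triangulation by \eqref{rec} and \eqref{signs}.

\emph{Step 1: a fixed number of rings.} As $\theta\to0$, each $\rho(V)$ tends to $|V|$. The values of $\Delta$ and the slacks, divided by $\theta/2$, tend to those of the following recurrence. Start with $\Delta=v=1$ and $u=0$, and for $j=1,2,\dots$ perform in order
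\begin{equation}\label{linear}
\begin{aligned}
\Delta&\leftarrow\Delta+\bigl(\Delta-(-1)^jv\bigr)/j, &\qquad u&\leftarrow\sqrt{\Delta^2-v^2},\\
\Delta&\leftarrow\Delta+\bigl(\Delta+(-1)^ju\bigr)/j, & v&\leftarrow\sqrt{\Delta^2-u^2}.
\end{aligned}
\end{equation}
Let $g_{j+1}$ be the value of $\Delta$ after round $j$. Letting $\theta\to0$ in Lemma~\ref{average} gives $\log(g_{k+2}/g_k)=4/k+O(k^{-3/2})$. Also $g_{k+1}/g_k\to1$. So
\[
\kappa=\lim_{k\to\infty}g_k/k^2
\]
exists and is positive.

The first step of \eqref{linear} makes $u$ positive. Every step with apex slack $\eta$ satisfies $\Delta'-\eta\ge(1+1/j)(\Delta-\eta)$, so $u$ and $v$ remain positive. For $k\ge2$, the quantity $2F_k/(\theta k^4)$ tends to $(-1)^k(u+v)-\sqrt{u^2+v^2}$, which has the sign $(-1)^k$. The label of $R_1$ is correct by Lemma~\ref{foot}. So for any fixed $k_0$, all labels up to $R_{k_0}$ are correct once $\theta$ is small.

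\emph{Step 2: growth of the fold.} Take $k_0$ large, and consider $k\ge k_0$ for as long as $S_k\le0.9$. Put
\[
J_k=\log\frac{S_k}{k^2(1-S_k)^2}.
\]
Lemma~\ref{average} gives $J_{k+2}-J_k=O(k^{-3/2})$, and \eqref{slow} gives $J_{k+1}-J_k=O(1/k)$. So $J_k=J_{k_0}+O(k_0^{-1/2})$. By Step 1, $e^{J_{k_0}}/\theta^2$ tends to $g_{k_0}^2/(8k_0^4)$. Hence
\begin{equation}\label{growth}
\frac{S_k}{(1-S_k)^2}=\frac{(\kappa\theta k)^2}{8}\,(1+e_k),
\end{equation}
where $\sup|e_k|$ can be made arbitrarily small by taking first $k_0$ large and then $\theta$ small.

\emph{Step 3: the first wrong label.} In the same range $H_k>0$ and $r_k=O(k_0^{-1/2})$. So $u_k$ and $v_k$ are positive, and $a_k^2,b_k^2\ge k^2/20$. Since $a_k$ and $b_k$ change by at most $1$ per ring, they stay positive. Thus all radial labels are correct. By Lemma~\ref{unique}, $N(\theta)$ is the first $k$ at which $R_k$ fails to have its label, provided this happens within the range.

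Put $c=\sqrt{1-S_k}$ and $\varepsilon=(-1)^k$. Up to factors $1+O(|r_k|)$ we have $a_k=b_k=kc$, $v_k=u_k$ and $H_k=\sqrt2\,u_k$. Hence
\begin{align*}
\frac{F_k}{k^4u_k}&=\sqrt2\,(2-3c^2)+2\varepsilon c^3+O(|r_k|)\\
&=(\sqrt2-\varepsilon c)^2(\sqrt2+2\varepsilon c)+O(|r_k|).
\end{align*}
For even $k$ this is positive, as required. For odd $k$ the main term has the required negative sign when $S_k<1/2$, and the wrong sign when $S_k>1/2$. So the first failure occurs at $S_k=1/2+O(k_0^{-1/2})$. By \eqref{growth}, $\kappa\theta N(\theta)\to4$.
\end{proof}

For $k=4,5,6,7$ the values of $g_k/k^2$ are about $0.851$, $0.874$, $0.861$, $0.871$. They suggest $\kappa\approx0.867$, so that $N(\theta)\approx264^\circ/\theta$. We have not certified these digits.

\begin{corollary}
For every $\theta\in(0,\pi)$, the constant triangulation has proper rigid foldings for only finitely many $n$.
\end{corollary}

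Indeed, by Lemma~\ref{unique} foldings for all $n$ would extend one another and so fold the infinite sheet, contradicting (i).

\section{Shape of the Folded Pleat}

We return to the infinite alternating triangulation with arbitrary $p,q$, and fix $\theta\in(0,\pi)$. Put $d=\sqrt{p^2+q^2}$ and $\lambda=p^2/d^2$. Constants may now depend on $p$, $q$ and $\theta$.

\begin{theorem}\label{shape}
There are $c_1,c_2>0$ such that
\begin{align*}
A_k&=\bigl(c_1k^{\lambda}+O(1),\;0,\;-p^2k/d+o(k)\bigr),\\
B_k&=\bigl(0,\;c_2k^{1-\lambda}+O(1),\;q^2k/d+o(k)\bigr).
\end{align*}
If $p=q=1$, the whole folded sheet lies within bounded distance of the hyperbolic paraboloid
\[
\sqrt2\,z=\frac{y^2}{c_2^2}-\frac{x^2}{c_1^2}.
\]
\end{theorem}

\begin{proof}
Write $\rho_k=\rho(P_k)$, and let $\Delta_k$ be the value of $\Delta$ on $P_{k-1}P_k$. Put $\lambda_k=\lambda$ for odd $k$ and $\lambda_k=1-\lambda$ for even $k$. In \eqref{both} we have $L^2=d^2k^2-\rho_k^2$. Subtracting its two cases gives
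\begin{equation}\label{parallel}
w(P_{k+1})-w(P_{k-1})=m_k\,w(Q_k),\qquad m_k=\frac{2\lambda_k}{k}\Bigl(1-\frac{\rho_k^2}{d^2k^2}\Bigr)^{-1}.
\end{equation}
Since $\rho_k^2/(d^2k^2)\le\max(\lambda,1-\lambda)<1$, the difference $m_k-2\lambda_k/k$ lies between two positive constant multiples of $\rho_k^2/k^3$.

The real part of \eqref{parallel}, with \eqref{depths}, gives $\Delta_{k+1}\ge(1+m_k)\Delta_k$. But $\Delta_n\le dn$, and $\sum_{k\le n}2\lambda_k/k=\log n+O(1)$. Hence
\[
\sum_k\rho_k^2/k^3<\infty .
\]

Next take the imaginary part, and use $\rho_{k-1}\le\rho(Q_k)\le\rho_{k-1}+d$. It gives $\rho_{k+1}\ge(1+2\lambda_k/k)\rho_{k-1}$, so $\rho_{k-1}$ is at least a constant multiple of $k^{\lambda_k}$ for $k\ge2$. It then gives
\[
\log\frac{\rho_{k+1}}{\rho_{k-1}}=\frac{2\lambda_k}{k}+O\Bigl(\frac{\rho_k^2}{k^3}\Bigr)+O(k^{-1-\lambda_k}).
\]
The errors are summable. So $\rho_{k+1}/k^{\lambda_k}$ has a positive limit along each parity. Call these limits $c_1$ for odd $k$ and $c_2$ for even $k$. It follows that $\rho_k=O(k^{1-\lambda_k})$, so both errors are $O(k^{-1-\lambda_k})$. Summing their tails shows that $\rho_{k+1}$ is within $O(1)$ of $c_1k^\lambda$ or $c_2k^{1-\lambda}$ respectively.

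For the heights we use $\Delta(Q_k)^2=d^2k^2-\rho_k^2-\rho(Q_k)^2$. By \eqref{parallel},
\[
|h_{k+1}-h_{k-1}|=m_k\Delta(Q_k)=2\lambda_kd+O\bigl(k^{-2\min(\lambda,1-\lambda)}\bigr).
\]
Summing proves the formulas for the corners $P_k$. They also hold for the corners $Q_k$, which are at bounded distance from $P_{k-1}$.

Now let $p=q=1$. The error in the heights is then $O(\log k)$. A point of ring $k$ in the first quadrant is at bounded distance from the side $A_kB_k$. So for some $\mu\in[0,1]$ it differs from
\[
\bigl(\mu c_1\sqrt k,\;(1-\mu)c_2\sqrt k,\;(1-2\mu)k/\sqrt2\bigr)
\]
by $O(1)$ horizontally and $O(\log k)$ vertically. The displayed point lies on the paraboloid, whose slope there is at least a constant multiple of $\sqrt k$. The vertical error can therefore be removed by a horizontal displacement of $O(k^{-1/2}\log k)$ along the paraboloid. The other quadrants follow by symmetry.
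\end{proof}

For $p\ne q$ the two chains of corners follow power laws with exponents $1/\lambda$ and $1/(1-\lambda)$, neither of which is $2$. Thus every rhombus folds, but only the square has parabolic profiles at infinity.

\section{Conclusion}

We have shown that the alternating triangulation of the pleated hyperbolic paraboloid folds rigidly for all sizes and all angles, without self-intersection. The proof needs only the concavity of the arctangent, applied at one bird's foot in each ring. The same recurrence shows why alternation is eventually necessary, when the constant triangulation fails, and why the shape is a hyperbolic paraboloid.

All of our arguments use the two mirror planes of the pattern. We do not know which triangulations without these symmetries fold for arbitrarily many rings. The same question for concentric polygons with more than four sides also remains open here, since our proof of injectivity uses the right angle between the mirrors.

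\end{document}
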